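\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Itheorem}{Main results (informal summary)}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\El}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
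\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[3]

\title{Stable dark pulses in the Lugiato--Lefever equation\\ under periodic and constant forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lugiato--Lefever equation with normal dispersion near the defocusing nonlinear Schr\"odinger (NLS) limit, with damping and forcing of the same small order $\eps$. Bengel and de Rijk recently obtained dark pulses for real periodic forcing and much weaker damping. They left open the stability of dark pulses and the case of constant forcing. We construct dark pulses for all small $\eps$ and for every damping below the threshold at which the background disappears. No Melnikov hypothesis is needed unless the forcing is real up to a constant phase, so bichromatic pumps are covered. We give a stability criterion in terms of a scalar Schr\"odinger operator, a Melnikov function and a radiation rate. For constant forcing we obtain asymptotically orbitally stable dark pulses and frequency combs in the whole range of damping. The pulses consist of black solitons joined by a slowly varying phase that solves a driven pendulum equation.
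\end{abstract}

\section{Introduction}

This paper concerns stationary dark pulses of the Lugiato--Lefever equation with normal dispersion,
\begin{align}\label{eq:LLE}
\iu u_t=u_{xx}+2(1-|u|^2)u+\eps\big(\iu\omega u_x-\iu\gamma u+F(x)\big),\qquad x\in\R .
\end{align}
Here $\eps>0$ is small, $\omega\in\R$ is a drift, $\gamma\geq0$ is the damping, and the forcing $F\in C^1(\R,\C)$ is $T$-periodic with nonzero mean $f$. After a constant rotation of $u$ we may, and do, assume $f>0$. The equation describes a Kerr ring resonator in the frame that moves with the pump. A single laser gives a constant $F$, and two lasers give $F(x)=f+f_1\eu^{\iu k_1x}$. Periodic trains of pulses are known as soliton-based frequency combs. At $\eps=0$ we recover the defocusing NLS equation and its black soliton $\tanh x$.

For anomalous dispersion, stable bright pulses and combs are known near the NLS limit, both for constant forcing~\cite{B24,BdR25} and for periodic forcing~\cite{BdR26}. Much less is known for normal dispersion. With constant forcing, there are small-amplitude solutions from normal-form theory~\cite{Godey} and global branches of periodic solutions~\cite{MR}. Stable dark pulses have been computed~\cite{PR}, but their stability has been verified only numerically; see the account in~\cite{B26}.

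The closest result is due to Bengel and de Rijk~\cite[Theorem~2.5]{BdR26}. They assume that $F$ is real and that the Melnikov function
\begin{align}\label{eq:Mel}
\M(\sigma)=\int_\R F(x+\sigma)\sech^2(x)\,\de x
\end{align}
has a simple zero. They glue two black solitons at zero damping, impose a nonresonance condition on the forcing strength, and then switch on the damping by the implicit function theorem. This yields pulses along a sequence of parameters, with damping below a threshold that is not quantified. Stability is left open in~\cite[Remark~2.9]{BdR26}, and dark combs for constant forcing are posed as an open problem in~\cite[Remark~1.3]{BdR26}.

We strengthen this theorem and address both questions.

\begin{Itheorem}
Let $0<\gamma<f$. The following holds for all sufficiently small $\eps>0$.
\begin{itemize}
\item[(i)] \emph{(Existence).} Dark pulses exist under the hypotheses of~\cite{BdR26}, and also for every non-real $F$.
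\item[(ii)] \emph{(Stability).} Apart from explicit borderline cases, the stability of a pinned pulse is decided by a Schr\"odinger operator, the slopes of Melnikov functions, and a comparison of radiation rates with $\gamma$. A bichromatic pump of moderate second amplitude has stable dark pulses and combs.
\item[(iii)] \emph{(Constant forcing).} For $F\equiv f$ and $\omega=0$ there are stable dark pulses, and dark combs that are stable against co-periodic perturbations.
\end{itemize}
\end{Itheorem}

\begin{Remark}
In~\cite{BdR26} the equation has detuning $\zeta$, forcing strength $\eta$ and a damping parameter that we denote by $\tilde\eps$. Rescaling $u$, $x$, $t$ by $\pm\sqrt\zeta$, $\sqrt{2/\zeta}$, $2/\zeta$ gives~\eqref{eq:LLE} with $\eps=2\zeta^{-3/2}\eta$ and $\gamma=\sqrt\zeta\,\tilde\eps/\eta$. The regime $\tilde\eps\ll\eta$ treated there is the limit $\gamma\to0$.
\end{Remark}

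\begin{Remark}
The range $\gamma<f$ is optimal up to its endpoint. A $T$-periodic stationary solution $v$ satisfies $\gamma\int_0^T|v|^2=\Im\int_0^T\bar vF$. If $v\to\eu^{\iu\theta}$ as $\eps\to0$, then $\gamma=-f\sin\theta$. So for $\gamma>f$ no background is close to the end states of a black soliton.
\end{Remark}

\paragraph*{Notation.} We write $\delta=\sqrt\eps$ and $X=\delta x$. A prime is the derivative of a function in its own argument. The constants $C,c_0>0$ do not depend on $\eps$. We identify $u$ with $(\Re u,\Im u)^\top$ and complexify linear operators. The norm of $L^2(\R)$ is $\|\cdot\|$.

\paragraph*{Outline of paper.} Section~\ref{sec:main} states the results. Section~\ref{sec:ex} constructs the pulses. Section~\ref{sec:stab} analyzes their spectrum and completes the proofs. Appendix~\ref{app} evaluates the coefficients used in the spectral analysis.

\section{Main results}\label{sec:main}

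Let $0\leq\gamma<f$, and set $\theta_*=-\arcsin(\gamma/f)$ and $V_*=f\cos\theta_*=\sqrt{f^2-\gamma^2}$. Given \emph{walls} $X_1<\dots<X_N$, put $s(X)=\prod_j\sign(X-X_j)$ and $s_j=(-1)^{N-j}$. A \emph{phase profile} is a $C^1$ solution of
\begin{align}\label{eq:profile}
\theta''=\gamma+f\,s(X)\sin\theta,\qquad s(X)\eu^{\iu\theta(X)}\to\eu^{\iu\theta_*}\quad\text{as }|X|\to\infty .
\end{align}
Its \emph{phase operator} on $L^2(\R)$ is
\begin{align*}
S=-\partial_X^2+V,\qquad V=fs\cos\theta .
\end{align*}
Since $V\to V_*$ exponentially, the spectrum of $S$ consists of $[V_*,\infty)$ and finitely many eigenvalues below $V_*$. The profile is \emph{regular} if $S$ is invertible. In that case $G$ denotes the Green's function of $S$.

We say that $\theta$ \emph{generates dark pulses} if, for all small $\eps>0$, equation~\eqref{eq:LLE} has a $T$-periodic stationary solution $v_\eps$ and a stationary solution $u_\eps\in v_\eps+H^2(\R)$ such that, for some points $x_j$,
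\begin{align}\label{eq:approx}
\sup_{x\in\R}\Big|u_\eps(x)-\eu^{\iu\theta(\delta x)}\prod_{j=1}^N\tanh(x-x_j)\Big|\leq C\delta,\qquad |x_j-X_j/\delta|\leq C .
\end{align}
The linearization about a stationary solution $u$ is $\El(u)-\eps\gamma$, where
\begin{align*}
\El(u)=-JH(u),\qquad H(u)w=-w''-\iu\eps\omega w'-2(1-|u|^2)w+4\Re(\bar uw)u,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align*}
The operator $H(u)$ is self-adjoint, so the spectrum of $\El(u)$ is symmetric about both axes. We call $u$ \emph{nondegenerate} if $\El(u)-\eps\gamma\colon H^2(\R)\to L^2(\R)$ is invertible.

\subsection{Periodic forcing}

The map $F\mapsto\M$ multiplies the Fourier mode $\eu^{\iu kx}$ by $\pi k/\sinh(\pi k/2)>0$. Hence $\M$ has mean $2f$, and it is real only if $F$ is real.

\begin{Theorem}[Dark pulses in the whole range]\label{thm:ex}
Let $0<\gamma<f$ and $\omega\in\R$. Assume one of the following.
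\begin{itemize}
\item[(a)] $\M$ takes a value outside $[0,\infty)$. This holds for every non-real $F$, and for every real $F$ for which $\M$ has a simple zero.
\item[(b)] $F$ is even and $\omega=0$.
\end{itemize}
Then a profile with two walls and $S>0$ generates dark pulses. In case \emph{(a)} they can be chosen nondegenerate if $\M$ has no multiple zero, or if $\M$ is real and has a simple zero.
\end{Theorem}

To describe stability, we attach to each wall of a profile the function
\begin{align*}
\M_j(\sigma)=s_j\eu^{-\iu\theta(X_j)}\M(\sigma).
\end{align*}
Given zeros $\sigma_j$ of $\Re\M_j$, set $m_j=\Re\M_j'(\sigma_j)$ and $b_j=\Im\M_j(\sigma_j)$. For $\Lambda\in\C$ and $z\in\C^N$, consider the transmission problem
\begin{align}\label{eq:trans}
\phi''=\big(V+\tfrac14\Lambda^2\big)\phi\ \text{ off the walls},\qquad[\phi]_j=\Lambda z_j,\qquad[\phi']_j=-b_jz_j,
\end{align}
where $[\cdot]_j$ is the jump at $X_j$. Let $\nu(\Lambda)=(V_*+\Lambda^2/4)^{1/2}$, with $\Re\nu>0$ for $\Re\Lambda>0$, continued analytically across $\iu\R\setminus\{\pm2\iu\sqrt{V_*}\}$. A solution is \emph{outgoing} if $\eu^{\nu|X|}\phi(X)$ has limits $c^\pm$ as $X\to\pm\infty$.

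Suppose that $m_j=-\Omega_j^2$ with $\Omega_j>0$. We call $\Omega_j$ \emph{nonresonant} if $\Omega_j^2/4$ is neither $V_*$ nor an eigenvalue of $S$. Then~\eqref{eq:trans}, with $\Lambda=\iu\Omega_j$ and $z$ the $j$-th unit vector, has exactly one outgoing solution. Its limits $c_j^\pm$ define the \emph{radiation rate}
\begin{align}\label{eq:Gamma}
\Gamma_j=\frac{\Im\nu(\iu\Omega_j)}{2\Omega_j}\big(|c_j^+|^2+|c_j^-|^2\big)\geq0 .
\end{align}
In particular, $\Gamma_j=0$ if $\Omega_j^2<4V_*$.

\begin{Theorem}[Pinned pulses and their stability]\label{thm:stab}
Let $0\leq\gamma<f$ and $\omega\in\R$. Let $\theta$ be a regular profile with $N\geq1$ walls, and let $\sigma_j$ be a simple zero of $\Re\M_j$ for each $j$. Then $\theta$ generates nondegenerate dark pulses $u_\eps$ with $\operatorname{dist}(x_j,\sigma_j+T\Z)\leq C\delta$. For small $\eps$ the following holds.
\begin{itemize}
\item[(i)] \emph{(Instability).} If $S$ has a negative eigenvalue, or if some $m_j>0$, then the linearization has an eigenvalue with real part at least $c_0\sqrt\eps$.
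\end{itemize}
Assume instead that $S>0$, that all $m_j<0$, and that all $\Omega_j$ are nonresonant.
\begin{itemize}
\item[(ii)] \emph{(Stability).} If $\Gamma_*:=\max_j\sum_{i\colon\Omega_i=\Omega_j}\Gamma_i<\gamma$, then the spectrum of the linearization has real part at most $-\frac12\eps(\gamma-\Gamma_*)$, and $u_\eps$ is exponentially asymptotically stable under small $H^1$-perturbations.
\item[(iii)] \emph{(Oscillatory instability).} If $\Gamma_j>\gamma$ and $\Omega_i\neq\Omega_j$ for all $i\neq j$, then the linearization has a non-real eigenvalue with real part $\eps(\Gamma_j-\gamma+o(1))$.
\end{itemize}
\end{Theorem}

For distinct nonresonant frequencies, the criterion is thus sharp except when $\max_j\Gamma_j=\gamma$.

\begin{Corollary}[Bichromatic pump]\label{cor:bi}
Let $0<\gamma<f$, $\omega\in\R$ and $F(x)=f+f_1\eu^{\iu k_1x}$ with $f_1,k_1\neq0$. Nondegenerate dark pulses exist for all small $\eps$. They can be chosen exponentially asymptotically stable if
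\begin{align*}
\frac{\pi k_1^2\,|f_1|}{\sinh(\pi|k_1|/2)}<4\sqrt{f^2-\gamma^2},
\end{align*}
with at most finitely many exceptional values of $|f_1|$.
\end{Corollary}

\begin{Remark}
Nearly real pulses, of the kind found in~\cite{BdR26}, arise from $\gamma=0$, real $F$, and $\theta\equiv0$ with walls at $\pm\ell$. Then $S=-\partial_X^2+fs$. This operator is invertible unless $\sqrt f\ell\in\frac\pi4+\frac\pi2\Z$, and it is positive exactly when $\sqrt f\ell<\frac\pi4$. So these pulses are unstable if the plateau is longer than $\pi/(2\sqrt{f\eps})$. They are also unstable if both walls sit at the same zero of $\M$ modulo $T$, because then $m_1=-m_2$. Both conclusions persist for small $\gamma>0$.
\end{Remark}

\subsection{Constant forcing}

Without pinning, zero is always an eigenvalue of the linearization. It turns out to be the only critical one.

\begin{Theorem}[Stable dark pulses for constant forcing]\label{thm:const}
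Let $F\equiv f$, $\omega=0$ and $0<\gamma<f$. The even two-wall profile of Lemma~\ref{lem:two} generates even dark pulses $u_\eps$ on a constant background. For all small $\eps$,
\begin{align*}
\sigma\big(\El(u_\eps)-\eps\gamma\big)\subset\{0,-2\eps\gamma\}\cup\{\lambda\in\C:\Re\lambda=-\eps\gamma\},
\end{align*}
and the eigenvalue $0$ is algebraically simple. Every solution that starts sufficiently close to $u_\eps$ in $H^1$ converges exponentially to a translate of $u_\eps$.
\end{Theorem}

\begin{Corollary}[Stable dark frequency combs]\label{cor:comb}
Fix a small $\eps>0$.
\begin{itemize}
\item[(i)] A pulse as in Theorem~\ref{thm:stab}(ii) is approximated by stationary solutions of period $nT$ for all large $n$. Their linearizations on $L^2(\R)$ have spectrum in $\{\Re\lambda\leq-\frac14\eps(\gamma-\Gamma_*)\}$.
\item[(ii)] A pulse as in Theorem~\ref{thm:const} is approximated by even stationary solutions of every large period. Their co-periodic spectrum consists of the simple eigenvalue $0$ and a subset of $\{\Re\lambda\leq-\frac12\eps\gamma\}$.
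\end{itemize}
\end{Corollary}

\begin{Remark}
We do not treat forcing of mean zero, real forcing with $\M\geq0$ outside case~(b), or the borderline cases of Theorem~\ref{thm:stab}. In Corollary~\ref{cor:comb}(ii) we prove nothing about perturbations of longer wavelength.
\end{Remark}

\subsection{Method of proof and challenges}

The main obstacle is the neutral phase mode of the background, which puts zero into the essential spectrum of the black soliton. In~\cite{BdR26} it is avoided by starting with real solutions. We resolve it instead on its natural length scale $1/\delta$. The difficulty is that polar coordinates are singular at the walls. We replace them by coordinates modelled on the stationary grey soliton
\begin{align*}
\eu^{\iu kx}\big(\varrho\tanh(\varrho x)-\iu k\big),\qquad\varrho^2=1-\tfrac32k^2 .
\end{align*}
In these coordinates the phase passes smoothly through each wall, and existence follows from a contraction argument. Describing a driven phase by a pendulum or sine-Gordon equation is familiar from coherently coupled condensates~\cite{SS,QTSP}.

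Eigenvalues off the imaginary axis of $\El(u_\eps)$ have size at most $\delta$, whereas the damping is only $\gamma\delta^2$. Leading-order eigenvalues therefore do not decide stability. A black soliton has negative effective mass, so its oscillations grow when they radiate. Pelinovsky and Kevrekidis~\cite{PK} identified this mechanism for decaying potentials without damping. Here the forcing opens a spectral gap, and the growth competes with the damping. We locate eigenvalues by an Evans function, continued across the essential spectrum as in the gap lemma~\cite{GZ,KS}. We then obtain their real parts from a flux identity.

\section{Existence of dark pulse solutions}\label{sec:ex}

\paragraph*{Phase profiles.} We first show that the walls of a regular profile can be moved.

\begin{Lemma}[Continuation]\label{lem:cont}
Let $\theta$ be a regular profile with walls $\mathbf X$. For $\mathbf Y$ near $\mathbf X$ there is a locally unique regular profile $\theta_{\mathbf Y}$ with walls $\mathbf Y$. The map $\mathbf Y\mapsto\theta_{\mathbf Y}\in C_b(\R)$ is $C^1$, and at $\mathbf Y=\mathbf X$
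\begin{align*}
\partial_{Y_j}\theta=2fs_j\sin\theta(X_j)\,G(\cdot,X_j),\qquad\sum_j\partial_{Y_j}\theta=-\theta' .
\end{align*}
The profile also persists under small changes of $\gamma$.
\end{Lemma}

\begin{proof}
Write~\eqref{eq:profile} as $\theta+(1-\partial_X^2)^{-1}(\gamma+fs\sin\theta-\theta)=0$ in $C_b(\R)$. The left side is $C^1$ in $(\theta,\mathbf Y,\gamma)$, because the kernel $\frac12\eu^{-|X|}$ is Lipschitz. Its $\theta$-derivative is $(1-\partial_X^2)^{-1}S$, which is invertible since $G$ decays exponentially. The implicit function theorem applies. The boundary conditions persist because $\theta_*$ is a saddle of the pendulum equation. Differentiating the equation gives the first formula, and translation invariance gives the second.
\end{proof}

\begin{Lemma}[A two-wall profile]\label{lem:two}
For $0<\gamma<f$ there is an even profile with walls $\pm\ell_*$ such that $\theta(\pm\ell_*)=-\pi/2$ and $S>0$. Its continuation $\theta_\ell$ with walls $\pm\ell$ is even, and $\tau(\ell):=\theta_\ell(\ell)$ satisfies $\tau'(\ell_*)<0$.
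\end{Lemma}

\begin{proof}
The function $W(\theta)=\gamma\theta-f\cos\theta$ decreases on $[-\pi/2,\theta_*]$ and increases on $[\theta_*,\pi/2]$. To the left of the first wall, follow the orbit $\frac12\theta'^2=W(\theta)-W(\theta_*)$ from $\theta_*$ down to $-\pi/2$. Between the walls, $\tilde\theta=\theta+\pi$ solves $\tilde\theta''=W'(\tilde\theta)$ and starts at $\pi/2$ with negative slope. Since $W(\pi/2)-W(-\pi/2)=\pi\gamma$, we have
\begin{align*}
\tfrac12\tilde\theta'^2=W(\tilde\theta)-W(\theta_*)-\pi\gamma .
\end{align*}
The right side is positive at $\pi/2$ and negative at $\theta_*$. So $\tilde\theta$ reaches a simple turning point in $(\theta_*,\pi/2)$ after a finite length $\ell_*$. Reflection at that point gives the profile.

Both $\theta$ outside and $\tilde\theta$ inside lie in $[-\pi/2,\pi/2]$. Hence $V\geq0$, so $S>0$ and $G>0$. Uniqueness makes $\theta_\ell$ even. By Lemma~\ref{lem:cont},
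$\tau'(\ell_*)=(\theta'+\partial_{Y_2}\theta-\partial_{Y_1}\theta)(\ell_*)=-2\partial_{Y_1}\theta(\ell_*)=-4fG(\ell_*,-\ell_*)<0$.
\end{proof}

\begin{Remark}[A single wall]
Let $0<\gamma<2f/\pi$ and $\vartheta=\arccos(\pi\gamma/(2f))$. Then $W(\vartheta)=W(\vartheta-\pi)$. Let $\theta-\pi$ fall from $\theta_*$ to $\vartheta-\pi$ on $X<0$, and let $\theta$ fall from $\vartheta$ to $\theta_*$ on $X>0$. The slopes match, so this is a profile with $N=1$. The positive function $-\theta'$ is mapped by $S$ to a point mass of weight $2f\sin\vartheta>0$. Testing with a ground state shows that $S>0$. By Theorem~\ref{thm:stab}, a \emph{single} black soliton therefore continues to a pulse if $F$ is real and $\M$ has a simple zero.
\end{Remark}

\paragraph*{Adapted coordinates.} Fix a regular profile with walls $\mathbf X$, and let $\mathbf Y=\delta\mathbf x$ be close to $\mathbf X$. Set
\begin{align*}
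\Psi=\prod_j\tanh(x-x_j),\qquad\Psi_j=s_j\tanh(x-x_j),\qquad\rho=\sum_j\eu^{-|x-x_j|/2},
\end{align*}
and $L_+=-\partial_x^2+6\Psi^2-2$, $L_-=-\partial_x^2+2\Psi^2-2$. Let $\chi(x)=\chi_0(\delta x)$, where $\chi_0\in C_c^\infty(X_1-1,X_N+1)$ equals $s_j$ near $X_j$. Up to errors $O(\eu^{-c_0/\delta}\rho)$, which we call \emph{negligible},
\begin{align}\label{eq:Psi}
\Psi''=-2(1-\Psi^2)\Psi,\qquad\Psi'=\sum_j\Psi_j'=\chi(1-\Psi^2),\qquad\Psi^2+\chi\Psi'=1,\qquad\chi'\Psi'=0 .
\end{align}

With $\nabla=\partial_x+\frac\iu2\eps\omega$, the stationary equation is $\nabla^2u=-2(1-|u|^2)u-\eps P$, where $P=F-\iu\gamma u+\frac14\eps\omega^2u$. We introduce real unknowns $(\Theta,k,r,r_1)$ by
\begin{align}\label{eq:ansatz}
u=\eu^{\iu\Theta}(r-\iu\chi k),\qquad\nabla u=\eu^{\iu\Theta}(r_1+\chi k^2+\iu kr).
\end{align}
Put $\kappa=\Theta'+\frac12\eps\omega$, $d=\kappa-k$ and $n=1-r^2-\chi^2k^2$. Write $\eu^{-\iu\Theta}P=P_1+\iu P_2$ and $\eu^{-\iu\Theta}F=F_1+\iu F_2$. Separating real and imaginary parts, the compatibility of~\eqref{eq:ansatz} and the stationary equation become
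\begin{align}\label{eq:exact}
\begin{aligned}
r'&=r_1-\chi kd,&(r_1+\chi k^2)'&=\kappa kr-2nr-\eps P_1,\\
rd-\chi k'&=\chi'k,&r_1d+rk'&=Q:=2k(\chi n-r_1)-\chi k^3-\eps P_2 .
\end{aligned}
\end{align}
The second line is a linear system for $(d,k')$ with determinant $\Delta=r^2+\chi r_1$. Its solution is
\begin{align}\label{eq:dk}
d=(r\chi'k+\chi Q)/\Delta,\qquad k'=(rQ-r_1\chi'k)/\Delta .
\end{align}

Let $\Phi$ be the periodic primitive of $F-f$ with mean zero, and rescale:
\begin{align*}
k=\delta p-\eps\Psi\Im(\eu^{-\iu\Theta}\Phi),\qquad r=\Psi+\eps a,\qquad r_1=\Psi'+\eps a_1 .
\end{align*}
For bounded $(p,a,a_1)$, the identities~\eqref{eq:Psi} give $\Delta=1+O(\eps)$, also at the walls, and $\chi n-r_1=O(\eps)$. Therefore $d=O(\eps)$ and $k'=\eps\Psi(\gamma\Psi-F_2)+O(\delta^3)$. The term containing $\Phi$ removes the oscillatory part of $F$ from the last equation. We arrive at
\begin{align}\label{eq:sys}
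\begin{aligned}
\Theta'&=\delta p+\eps R_1,& p'&=\delta\big(\gamma+f\sign(\Psi)\sin\Theta\big)+\delta(\delta+\rho)R_2,\\
a'&=a_1+\delta R_3,& a_1'&=(6\Psi^2-2)a+(1+2\chi^2)\Psi p^2-F_1+\delta R_4 .
\end{aligned}
\end{align}
The remainders $R_i$ and their derivatives in $(\Theta,p,a,a_1)$ are bounded for bounded $(p,a,a_1)$, uniformly in $x$, $\mathbf x$ and $\delta$. Differentiating~\eqref{eq:dk} and using $F\in C^1$, we also find that along such solutions
\begin{align}\label{eq:kappa}
\kappa=k+O(\eps)=\delta p+O(\eps),\qquad\kappa'=O(\eps).
\end{align}

\paragraph*{Lyapunov--Schmidt reduction.} The operator $-\partial_x^2+6\tanh^2x-2$ has kernel spanned by $\sech^2x$, and the rest of its spectrum lies in $[3,\infty)$. Localizing with a partition of unity on the scale $1/\delta$ gives
\begin{align}\label{eq:coerc}
\langle L_+a,a\rangle\geq c_0\|a\|_{H^1}^2\qquad\text{if }\textstyle\int a\Psi_j'=0\text{ for all }j .
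\end{align}

\begin{Lemma}[Weighted inverse of $L_+$]\label{lem:Lplus}
Let $\varpi>0$ be a weight with $|\varpi'|\leq\varpi$, and let $|g_1|+|g_2|\leq\varpi$. For small $\delta$, the problem
\begin{align*}
L_+a=g_1+g_2'-\sum_j\mu_j\Psi_j',\qquad\int a\Psi_j'=0\quad(1\leq j\leq N)
\end{align*}
has a unique solution $(a,\mu)$ with $a/\varpi$ bounded. It satisfies $|a|+|a'|\leq C\varpi$ and $|\mu_j|\leq C\varpi(x_j)$, with $C$ independent of $\varpi$.
\end{Lemma}

\begin{proof}
Testing with $\Psi_j'$ bounds $\mu_j/\varpi(x_j)$ by the data plus $O(\eu^{-c_0/\delta})\|a/\varpi\|_\infty$. The equation bounds $a'$ locally in terms of $a$ and the data. Suppose the bound on $a$ fails along a sequence $\delta\to0$. Normalize $\|a/\varpi\|_\infty=1$, translate to a point where the supremum is nearly attained, and pass to the limit. We obtain a nonzero function of growth $O(\eu^{|x|})$. Up to a translation it solves either $a''=4a$, or $a''=(6\tanh^2x-2)a$ with $\int a\sech^2=0$. Both are impossible. Existence follows from~\eqref{eq:coerc} for compactly supported data, and in general by approximation.
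\end{proof}

\begin{Proposition}[Reduction]\label{prop:red}
Add $\sum_j\mu_j\Psi_j'$ to the right side of the last equation in~\eqref{eq:sys}, and impose $\int a\Psi_j'=0$. There are constants $C_1,C_2$ such that, for small $\delta$ and $\mathbf Y=\delta\mathbf x$ in a fixed neighborhood of $\mathbf X$, this system has exactly one solution with
\begin{align}\label{eq:ball}
|\Theta-\theta_{\mathbf Y}(\delta x)|+|p-\theta_{\mathbf Y}'(\delta x)|\leq C_1\delta,\qquad|a|+|a_1|\leq C_2 .
\end{align}
The multipliers are continuous in $\mathbf x$, and
\begin{align}\label{eq:mu}
\mu_j=\tfrac34\Re\big(s_j\eu^{-\iu\theta_{\mathbf Y}(Y_j)}\M(x_j)\big)+O(\delta).
\end{align}
For $N=0$, with $\Psi=1$, $\chi=0$ and $\theta\equiv\theta_*$, we obtain a $T$-periodic stationary solution $v_\eps$. If $\mu=0$, then~\eqref{eq:ansatz} defines a stationary solution in $v_\eps+H^2(\R)$. For large $|X|$, its coefficients $r^2/\eps$, $\kappa/\delta$ and $\kappa'/\eps$ differ from those of $v_\eps$ by at most $C\eu^{-\beta|X|}$, where $\beta=\frac12\sqrt{V_*}$.
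\end{Proposition}

\begin{proof}
Call $(\tilde\Theta,\tilde p)=(\Theta-\theta_{\mathbf Y},p-\theta_{\mathbf Y}')$ the slow variables and $(a,a_1)$ the fast variables. In terms of $X$,
\begin{align*}
\partial_X\tilde\Theta=\tilde p+O(\delta),\qquad\partial_X\tilde p=V_{\mathbf Y}\tilde\Theta+O(\tilde\Theta^2+\delta+\rho).
\end{align*}
By regularity, the linear part has an exponential dichotomy on $\R$, uniformly in $\mathbf Y$. Since $\int\rho\,\de X=O(\delta)$, its solution operator maps the remainders to functions of size $O(\delta)$. The fast equations read
\begin{align}\label{eq:fast}
L_+a=F_1-(1+2\chi^2)\Psi p^2-\delta R_4-\delta R_3'-\sum_j\mu_j\Psi_j',\qquad a_1=a'-\delta R_3,
\end{align}
and we invert them by Lemma~\ref{lem:Lplus} with $\varpi=1$. The resulting map preserves~\eqref{eq:ball} if first $C_2$ and then $C_1$ are chosen large. Its slow component has Lipschitz constant $O(\delta)$. Its fast component has Lipschitz constant $O(1)$ in the slow variables and $O(\delta)$ in the fast ones. So it is a contraction in the norm $\|\text{slow}\|_\infty+\delta^{1/2}\|\text{fast}\|_\infty$.

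Uniqueness and the Arzel\`a--Ascoli theorem give continuity of $\mu$. For $N=0$, uniqueness also gives periodicity. Now test~\eqref{eq:fast} with $\Psi_j'$. We have $\int\Psi_j'^2=\frac43$ and $\int\Psi_j\Psi_j'=0$, and $\Theta$ and $p$ have derivatives $O(\delta)$. This gives~\eqref{eq:mu}.

Finally let $\mu=0$. For $|X|\geq R$ with $R$ large and fixed, $\chi=0$ and $1-\Psi^2$ is negligible. Shift $\Theta$ by a multiple of $\pi$, changing the sign of $r$ accordingly. Then the pulse solves the system for $N=0$ on each half-line, with $\Theta$ close to $\theta_*$. Its difference from the background solves a linear system. Up to small terms, the slow block has eigenvalues $\pm2\beta$ in $X$, and the fast block has eigenvalues $\pm2$ in $x$. Repeating the contraction estimate on the half-line with the weight $\eu^{\beta|X|}$, we get
\begin{align*}
\|\text{slow}\|\leq C+\tfrac12\|\text{slow}\|+C\delta\|\text{fast}\|,\qquad\|\text{fast}\|\leq C+C\|\text{slow}\|+C\delta\|\text{fast}\|
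\end{align*}
in the weighted supremum norm. Together with~\eqref{eq:dk}, this proves the decay.
\end{proof}

\paragraph*{Solving the reduced equation.} It remains to solve $\mu(\mathbf x)=0$.

\begin{Proposition}[Existence of dark pulses]\label{prop:ex}
A regular profile generates dark pulses if each $\Re\M_j$ takes both signs. If the $\sigma_j$ are simple zeros of $\Re\M_j$, then one can achieve $\operatorname{dist}(x_j,\sigma_j+T\Z)\leq C\delta$. If $F$ is even and $\omega=0$, the profile of Lemma~\ref{lem:two} generates even dark pulses.
\end{Proposition}

\begin{proof}
For each $j$, choose an interval on whose endpoints $\Re\M_j$ has opposite signs. Shift it by a multiple of $T$ to within a bounded distance of $X_j/\delta$. On the product of these intervals, \eqref{eq:mu} gives $\mu_j=\frac34\Re\M_j(x_j)+O(\delta)$. The Poincar\'e--Miranda theorem yields a zero of $\mu$, and~\eqref{eq:approx} follows from~\eqref{eq:ball}. For simple zeros, use the intervals $[\sigma_j-C\delta,\sigma_j+C\delta]$ with $C$ large.

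In the even case take $x_1=-x_2$ and $\chi_0$ odd. By uniqueness, $\Theta$ and $a$ are even, $p$ and $a_1$ are odd, and $\mu_1=-\mu_2$. By~\eqref{eq:mu}, the mean of $\mu_2$ over $x_2\in[x,x+T]$ is $\frac32f\cos\tau(\delta x)+O(\delta)$. By Lemma~\ref{lem:two}, it has opposite signs at $x=\ell_*/\delta\pm C$ for large $C$. Hence $\mu_2$ vanishes within a bounded distance of $\ell_*/\delta$.
\end{proof}

\section{Stability and nondegeneracy of dark pulse solutions}\label{sec:stab}

Let $u_\eps$ be a pulse from Proposition~\ref{prop:ex} in the setting of Theorem~\ref{thm:stab} or Theorem~\ref{thm:const}. In the second case $m_j=0$ and $b_j=2fs_j$. Write perturbations as $\eu^{\iu\Theta}(A+\iu B)$ and set $w=(A,B)^\top$. The eigenvalue problem $\El(u_\eps)w=\lambda w$ becomes
\begin{align}\label{eq:evp}
Hw=\lambda Jw,\qquad H=\begin{pmatrix}L_++\eps U_+&\Cc^*\\ \Cc&L_-+\eps U_-\end{pmatrix},\qquad\Cc=-2\kappa\partial_x-\kappa'-4\chi kr,
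\end{align}
with bounded real potentials
\begin{align*}
U_+=12\Psi a+(1+2\chi^2)p^2+O(\delta),\qquad U_-=4\Psi a+(1+6\chi^2)p^2+O(\delta).
\end{align*}
Throughout we put $\lambda=\delta\Lambda$. The next lemma is proved in Appendix~\ref{app}.

\begin{Lemma}[Coefficients]\label{lem:coef}
We have $H(\Psi_j',0)^\top=\eps(h_j,\tilde h_j)^\top$ with $|h_j|+|\tilde h_j|\leq C\eu^{-|x-x_j|}$ and
\begin{align*}
m_j^\eps:=\int\Psi_j'h_j=m_j+O(\delta),\qquad\int\Psi_j\tilde h_j=-b_j+O(\delta).
\end{align*}
Moreover, $U_--4\chi^2p^2=V(\delta x)+\Xi'+O(\delta+\rho)$ for a uniformly bounded function $\Xi$.
\end{Lemma}

\paragraph*{Essential spectrum.} We begin with the background.

\begin{Lemma}[Background and semigroup]\label{lem:ess}
For small $\eps$ we have $H(v_\eps)\geq\frac12\eps V_*$. Off $\iu\R$, the spectrum of $\El(u_\eps)$ consists of isolated eigenvalues of finite multiplicity. The group generated by $\El(u_\eps)$ on $H^1(\R)$ has essential growth bound at most $0$.
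\end{Lemma}

\begin{proof}
For $N=0$ we have $\kappa,\kappa'=O(\eps)$ and $U_-=V_*+\Xi'+O(\delta)$. Integrating the term $\Xi'$ by parts,
\begin{align*}
\langle Hw,w\rangle\geq\|A\|_{H^1}^2+\|B'\|^2+\eps(V_*-C\delta)\|B\|^2-C\eps\|B\|\big(\|B'\|+\|A\|_{H^1}\big)\geq\tfrac12\eps V_*\|w\|^2 .
\end{align*}
Thus $\El(v_\eps)$ is skew-adjoint in the energy product. In particular, its eigenvalue problem has no imaginary Floquet exponent when $\lambda\notin\iu\R$.

By Weyl's theorem, $H(u_\eps)$ has positive essential spectrum. Adding a large multiple of its finite-rank spectral projection for $(-\infty,0]$ gives a positive definite operator $H_1$. The operator $-JH_1$ generates an isometric group on $H^1(\R)$ in the equivalent norm $\langle H_1\cdot,\cdot\rangle^{1/2}$, and it differs from $\El(u_\eps)$ by a compact operator. Compact perturbations preserve the essential growth bound~\cite[Section~IV.2]{EN}, which gives the remaining claims.
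\end{proof}

\paragraph*{Slowly growing solutions.} Let $\Lambda$ range over a bounded set. Decompose
\begin{align*}
A=\sum_jy_j\Psi_j'+\delta\alpha,\qquad\int\alpha\Psi_j'=0,\qquad z=\delta y,
\end{align*}
and replace $(B,B')$ by
\begin{align}\label{eq:phiq}
\varphi=\Psi B+\chi B',\qquad\delta q=\Psi B'-\Psi'B+\tfrac12\Lambda\sum_jz_j\sech^2(x-x_j).
\end{align}
By~\eqref{eq:Psi}, this change of variables has determinant $1$ up to a negligible error. Let $(\varphi_0,q_0)$ be the value of $(\varphi,q)$ at $X_0=X_N+1$. We call $(y,\varphi_0,q_0)$ the \emph{data} and put $\Nn=|z|+|\varphi_0|+|q_0|$. Let $\phi$ solve~\eqref{eq:trans} with $(\phi,\phi')(X_0)=(\varphi_0,q_0)$, and let $\langle\phi\rangle_j$ be the mean of its one-sided limits at $X_j$.

\begin{Lemma}[Reduction to the transmission problem]\label{lem:core}
There is $K>0$ such that, for small $\delta$ and all data, exactly one $w$ with $|w|+|w'|=O(\eu^{K|X|})$ satisfies $Hw-\lambda Jw\in\operatorname{span}\{(\Psi_j',0)^\top\}$. It is linear in the data and analytic in $\Lambda$, and $|\alpha|+|\alpha'|+|\varphi|+|q|\leq C\Nn\eu^{K|X|}$. On compact $X$-sets that contain no wall,
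\begin{align}\label{eq:outer}
(\varphi,q,\alpha,\alpha')=\big(\phi,\ \phi',\ (\tfrac14\Lambda+\Psi\chi p)\Psi\phi,\ 0\big)+O(\delta\Nn).
\end{align}
Furthermore $I_j:=\int B\Psi_j'=\Lambda z_j+O(\delta\Nn)$. The function $w$ solves~\eqref{eq:evp} if and only if $N$ analytic linear functionals of the data vanish, namely
\begin{align}\label{eq:Ej}
\mathcal E_j=(\Lambda^2-m_j^\eps)y_j+b_j\langle\phi\rangle_j+O\big((\delta+|\Lambda|)\Nn\big).
\end{align}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:coef}, the equations are
\begin{align}
(L_++\eps U_+)\alpha&=\Lambda B-\delta^{-1}\Cc^*B-\sum_jz_jh_j-\sum_j\mu_j\Psi_j',\label{eq:alpha}\\
B''+2(1-\Psi^2)B&=\Lambda\sum_jz_j\Psi_j'+\delta\sum_jz_j\tilde h_j+\eps g,\qquad g=\Lambda\alpha+\delta^{-1}\Cc\alpha+U_-B .\notag
\end{align}
Differentiate~\eqref{eq:phiq}, and use~\eqref{eq:Psi} and $2\Psi_j\Psi_j'=-(\sech^2(x-x_j))'$. Up to negligible terms, the second equation becomes
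\begin{align}\label{eq:slow}
\begin{split}
\varphi'&=\delta q+\tfrac12\Lambda\sum_jz_j\sech^2(x-x_j)+\delta\chi'\Psi q+\delta\chi\sum_jz_j\tilde h_j+\eps\chi g,\\
q'&=\sum_jz_j\Psi_j\tilde h_j+\delta\Psi g .
\end{split}
\end{align}
Lemma~\ref{lem:Lplus} solves~\eqref{eq:alpha} for $\alpha$. In the supremum norm with weight $\eu^{-K|X-X_0|}$, it bounds $\alpha$, $\alpha'$ and $g$ by $(\varphi,q,z)$, with a constant independent of $K$ as long as $K\delta\leq\frac12$. Integrate~\eqref{eq:slow} from $X_0$. The terms depending on $(\varphi,q)$ all carry a factor $\delta$, so they define an operator of norm at most $C/K$. For large $K$ this gives existence, uniqueness, analyticity and the growth bound.

In the rest of the proof, $O(\cdot)$ includes the factor $\Nn\eu^{K|X|}$. We have $B=\Psi\varphi+O(\delta+\rho)$ and $B',\varphi'=O(\delta+\rho)$. By~\eqref{eq:kappa}, the right side of~\eqref{eq:alpha} is therefore $4\alpha_0+O(\delta+\rho)$, where $\alpha_0=(\frac14\Lambda+\Psi\chi p)\Psi\varphi$ and $\alpha_0'=O(\delta+\rho)$. Subtract from $\alpha_0$ the multiples of $\Psi_j'$ needed for orthogonality, which are $O(\rho)$. Then Lemma~\ref{lem:Lplus}, with $\varpi=(\delta+\rho)\eu^{K|X|}$ and $g_2=\alpha_0'$, shows that $\alpha-\alpha_0$ and $\alpha'$ are $O(\delta+\rho)$. Hence, by Lemma~\ref{lem:coef},
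\begin{align*}
\Psi g=\big(\tfrac14\Lambda^2-4\chi^2p^2+U_-\big)\varphi+O(\delta+\rho)=\big(\tfrac14\Lambda^2+V+\Xi'\big)\varphi+O(\delta+\rho).
\end{align*}
Insert this into the integrated form of~\eqref{eq:slow}. The term $\delta\Xi'\varphi$ contributes $O(\delta)$ after an integration by parts, and so do the remainders $\delta\,O(\delta+\rho)$. The localized terms contribute $\Lambda z_j$ to $\varphi$ and $-b_jz_j+O(\delta)$ to $q$. These are the jumps in~\eqref{eq:trans}, so Gronwall's inequality gives~\eqref{eq:outer}.

Near $x_j$, the same computation gives $\varphi=\langle\phi\rangle_j+\frac12\Lambda z_j\tanh(x-x_j)+O(\delta(1+|x-x_j|))$. Inverting~\eqref{eq:phiq} and using $\tanh^2+\sech^2=1$, we obtain
\begin{align*}
B=\langle\phi\rangle_j\Psi_j+\tfrac12s_j\Lambda z_j+O\big(\delta(1+|x-x_j|)\big).
\end{align*}
This gives the formula for $I_j$. Finally, the multipliers vanish if and only if all the quantities
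\begin{align*}
\mathcal E_j:=-\eps^{-1}\int(Hw-\lambda Jw)\cdot(\Psi_j',0)^\top=\delta^{-1}\Lambda I_j-\int(Ah_j+B\tilde h_j)
\end{align*}
vanish. Lemma~\ref{lem:coef} now yields~\eqref{eq:Ej}.
\end{proof}

\paragraph*{The Evans function.} Let $\Re\Lambda_0\geq0$ and $\Lambda_0\neq\pm2\iu\sqrt{V_*}$. Let $\mathbb D$ be a small disc around $\Lambda_0$ on whose closure $\nu$ is analytic, $\nu\neq0$ and $\Re\nu>-\beta/8$. The limits
\begin{align*}
D_\pm(\phi)=\lim_{X\to\pm\infty}\eu^{-\nu|X|}(\nu\phi\pm\phi')
\end{align*}
exist. For $\Re\nu\geq0$, they both vanish exactly for outgoing $\phi$. Let $D_S(\Lambda)$ be the determinant of $(\varphi_0,q_0)\mapsto(D_+,D_-)$ at $z=0$. If $\Re\nu>0$, it vanishes if and only if $-\Lambda^2/4$ is an eigenvalue of $S$. If $\nu\in\iu\R$, it does not vanish, because $\Im(\phi'\bar\phi)$ is constant.

\begin{Proposition}[Evans function]\label{prop:evans}
There are linear functionals $\mathcal D_\pm=D_\pm(\phi)+o(1)\Nn$ of the data, analytic on $\mathbb D$, with the following properties. The determinant $E_\eps$ of $(y,\varphi_0,q_0)\mapsto(\mathcal E_1,\dots,\mathcal E_N,\mathcal D_+,\mathcal D_-)$ satisfies
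\begin{align}\label{eq:E0}
E_\eps(\Lambda)\to E_0(\Lambda)=D_S(\Lambda)\prod_j(\Lambda^2-m_j)\qquad\text{uniformly on }\mathbb D .
\end{align}
If $\Re\Lambda>0$, or if $\Re\nu>0$ on $\overline{\mathbb D}$, then $E_\eps(\Lambda)=0$ if and only if $\delta\Lambda\in\sigma(\El(u_\eps))$. In that case a simple zero is an algebraically simple eigenvalue.
\end{Proposition}

\begin{proof}
We treat $X\geq R$ with $R$ large. The left half-line is the same up to signs. There $\chi=0$, and we set
\begin{align*}
Z_{1,2}=\delta^{-1}(A'\pm2A)\mp\tfrac12\Lambda B,\qquad Z_3=\nu B+\delta^{-1}B',\qquad Z_4=\nu B-\delta^{-1}B' .
\end{align*}
Then~\eqref{eq:evp} reads $Z'=(\diag(2,-2,0,0)+\delta\mathbb B)Z$, with $\mathbb B$ bounded and analytic in $\Lambda$. By Proposition~\ref{prop:red}, $\mathbb B$ is within $C\eu^{-\beta X}$ of the corresponding periodic matrix of the background. By Lemma~\ref{lem:coef}, the mean of the lower right block of that matrix is $\diag(\nu,-\nu)+O(\delta)$.

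The monodromy matrix of the background thus has two simple eigenvalues $\eu^{\delta T\nu_\pm}$ near $1$, with $\nu_\pm=\pm\nu+O(\delta)$. Floquet's theorem gives a periodic change of variables $\tilde Z=(I+O(\delta))Z$, analytic in $\Lambda$, such that
\begin{align*}
\tilde Z'=\big(\diag(2+O(\delta),-2+O(\delta),\delta\nu_+,\delta\nu_-)+O(\delta\eu^{-\beta X})\big)\tilde Z .
\end{align*}
We look for solutions with $\eu^{-\nu_-X}\tilde Z$ bounded, integrating components $1,3$ from $+\infty$ and components $2,4$ from $X=R$. Since $\Re(\nu_+-\nu_-)>-\beta/2$, the integral operator has norm $O(\eu^{-\beta R})$. These solutions therefore form a plane $E^+$. At $X=R$ it is a graph $(\tilde Z_1,\tilde Z_3)=(\mathcal G_1,\mathcal G_3)(\tilde Z_2,\tilde Z_4)$, with $\mathcal G$ analytic and of size $O(\eu^{-\beta R})$. For $w$ as in Lemma~\ref{lem:core}, define
\begin{align*}
\mathcal D_+=\eu^{-\nu R}\big(\tilde Z_3-\mathcal G_3(\tilde Z_2,\tilde Z_4)\big)\big|_{X=R}.
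\end{align*}
By~\eqref{eq:outer} we have $Z_{1,2}=O(\delta\Nn)$ at $X=R$. Also $|\phi|+|\phi'|\leq C\Nn\eu^{|\Re\nu|X}$. Hence $|\mathcal D_+-D_+(\phi)|\leq(C\eu^{-\beta R/2}+C_R\delta)\Nn$. We let $R=R(\delta)\to\infty$ slowly enough that this is $o(1)\Nn$. Since $z=\delta y$, the matrix defining $E_\eps$ is block triangular in the limit, and~\eqref{eq:E0} follows.

Suppose $w$ solves~\eqref{eq:evp} and $\mathcal D_+=0$. Subtract the element of $E^+$ with the same $(\tilde Z_2,\tilde Z_4)$ at $X=R$. The difference starts on the $\tilde Z_1$-axis. The cone $|\tilde Z_1|\geq|(\tilde Z_2,\tilde Z_3,\tilde Z_4)|$ is forward invariant, and nonzero solutions in it grow at least like $\eu^x$. Since $w$ grows slowly, the difference is zero, and $w\in E^+$.

If $\Re\nu>0$ on $\overline{\mathbb D}$, then $\Re\nu_-<0<\Re\nu_+$. The same holds on the connected set $\mathbb D\cap\{\Re\Lambda>0\}$. Indeed, it holds at one point, and $\Re\nu_\pm\neq0$ there by Lemma~\ref{lem:ess}. In both cases $E^\pm$ are the spaces of decaying solutions and $\El(u_\eps)-\lambda$ is Fredholm of index zero. So the zeros of $E_\eps$ correspond exactly to the spectrum.

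Two independent eigenfunctions clearly give a multiple zero. Now let $w_0,w_1$ be a Jordan chain at $\lambda_0$. Then $w_0+(\lambda-\lambda_0)w_1$ decays and solves~\eqref{eq:evp} up to $O(|\lambda-\lambda_0|^2)$. By the linear estimates above, all $N+2$ functionals are $O(|\lambda-\lambda_0|^2)$ on its data. These data are nonzero at $\lambda_0$, so the zero of $E_\eps$ is again multiple.
\end{proof}

\paragraph*{Spectral a-priori bounds.} Next we show that the Evans function captures all eigenvalues off the imaginary axis. In particular, none emerge from the edges of the essential spectrum.

\begin{Lemma}[Location of eigenvalues]\label{lem:apriori}
For small $\eps$, every eigenvalue $\lambda\notin\iu\R$ of $\El(u_\eps)$ satisfies $|\lambda|\leq C\delta$. If a sequence of such eigenvalues has $\lambda/\delta\to\iu\Omega\in\iu\R\setminus\{0\}$ as $\eps\to0$, then $\Omega^2=-m_j$ for some $j$.
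\end{Lemma}

\begin{proof}
For both claims we may assume $|\lambda|\geq c_0\delta$. Let $w$ be an eigenfunction with $\|w\|=1$. Since $\langle Hw,w\rangle=\lambda\langle Jw,w\rangle$ is real and $\langle Jw,w\rangle$ is imaginary, we have
\begin{align}\label{eq:null}
\langle Hw,w\rangle=0,\qquad\Im\int A\bar B=0 .
\end{align}
Testing~\eqref{eq:evp} with $(\Psi_j',0)^\top$ gives $\lambda I_j=O(\eps)$, so $I_j=O(\delta)$.

Substituting $t=\tanh x$ and expanding in Legendre polynomials shows that
\begin{align*}
\int\big(|B'|^2-2\sech^2(x)|B|^2\big)\geq-\Big|\int B\sech^2\Big|^2 .
\end{align*}
After localization on the scale $1/\delta$, this gives $\langle L_-B,B\rangle\geq-\sum_j|I_j|^2-C\eps\geq-C\eps$. By~\eqref{eq:coerc}, \eqref{eq:null} and Lemma~\ref{lem:coef},
\begin{align*}
0\geq c_0\eps\|\alpha\|_{H^1}^2+\langle L_-B,B\rangle-C\eps(1+\|\alpha\|_{H^1}).
\end{align*}
Therefore $\|\alpha\|_{H^1}\leq C$, $\langle L_-B,B\rangle\leq C\eps$ and $\|B'\|\leq C$.

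Pairing the first row of~\eqref{eq:evp} with $B$ gives $|\lambda|\|B\|^2\leq C\delta$. Pair the second row with a cutoff $\chi_j$ on the scale $1/\delta$ that equals $s_j$ near $x_j$ and vanishes near the other walls. We have $\|\chi_j\|\leq C\delta^{-1/2}$ and $\|L_-\chi_j+2\Psi_j'\|\leq C\delta^{3/2}$. This yields
\begin{align*}
|\lambda|\,\big|2y_j+O(\delta^{1/2})\big|\leq2|I_j|+C\delta^{3/2}\leq C\delta .
\end{align*}
Since $\|B\|^2+\frac43|y|^2=1+O(\eps)$, the first claim follows.

Lemma~\ref{lem:core} now applies to $w$. By~\eqref{eq:outer} on $[X_0,X_0+1]$, we have $|\varphi_0|+|q_0|\leq C\delta^{1/2}\|B\|+C\delta\Nn$. Hence $\Nn\leq C\delta^{1/2}$. Suppose that $\Omega^2\neq-m_j$ for all $j$. Then~\eqref{eq:Ej} gives $y\to0$, so $\|B\|\to1$ and $\sum_jy_j\bar I_j=o(\delta)$. Moreover $\int(1-\Psi^2)|B|^2\leq C\Nn^2\leq C\delta$, and consequently $\|B'\|^2\leq C\delta$. Pairing the first row with $B$ once more gives
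\begin{align*}
\lambda\|B\|^2=4\delta\int\alpha\bar B-4\int\chi kr|B|^2+O(\delta^{3/2}).
\end{align*}
Taking imaginary parts, $\delta\Omega=4\Im\int A\bar B+o(\delta)$. This contradicts~\eqref{eq:null}.
\end{proof}

\paragraph*{Radiation.} The real parts of the remaining eigenvalues follow from a flux identity.

\begin{Lemma}[Growth rate]\label{lem:flux}
Let $\Omega=\Omega_j$ be nonresonant and put $\mathcal I=\{i:m_i=m_j\}$. If $\Lambda\to\iu\Omega$ along a sequence of zeros of $E_\eps$ as $\eps\to0$, then $\limsup\Re\lambda/\eps\leq\sum_{i\in\mathcal I}\Gamma_i$. If $\mathcal I=\{j\}$, then $\Re\lambda/\eps\to\Gamma_j$.
\end{Lemma}

\begin{proof}
Take nonzero data that annihilate all the functionals. Since $D_S(\iu\Omega)\neq0$, the conditions $\mathcal D_\pm=0$ give $\Nn\leq C|z|$. Normalize $|z|=1$. Then $\delta\mathcal E_i=0$ gives $z_i\to0$ for $i\notin\mathcal I$. Along a subsequence, $z$ converges to a unit vector $\hat z$ supported in $\mathcal I$. The function $\phi$ converges to the outgoing solution with limits $c^\pm=\sum_{i\in\mathcal I}\hat z_ic_i^\pm$.

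Every solution of~\eqref{eq:evp} satisfies
\begin{align*}
\frac{\de}{\de x}\Im\big(A'\bar A+B'\bar B+2\kappa A\bar B\big)=2\Re\lambda\,\Im(A\bar B).
\end{align*}
Integrate over $|X|\leq R_0$, with $R_0$ fixed and beyond the support of $\chi_0$. By Lemma~\ref{lem:core},
\begin{align*}
\int_{|X|\leq R_0}A\bar B\,\de x=\sum_iy_i\bar I_i+O(1)=\delta^{-1}\bar\Lambda+O(1),
\end{align*}
and the boundary terms equal $\delta\,\Im(\phi'\bar\phi)\big|_{-R_0}^{R_0}+O(\eps)$. In the limit, $\Im(\phi'\bar\phi)$ is constant on each outer half-line. So the boundary terms equal $-\delta\Im\nu(\iu\Omega)(|c^+|^2+|c^-|^2)+o(\delta)$. It follows that
\begin{align*}
\frac{\Re\lambda}{\eps}\to\frac{\Im\nu(\iu\Omega)}{2\Omega}\big(|c^+|^2+|c^-|^2\big).
\end{align*}
The Cauchy--Schwarz inequality and~\eqref{eq:Gamma} finish the proof.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:stab}.} Existence is Proposition~\ref{prop:ex}. Since $S$ is invertible and all $m_j\neq0$, we have $E_0(0)\neq0$. Hence $E_\eps(\delta\gamma)\neq0$, which is nondegeneracy. In case~(i), $E_0$ has a positive real zero. By Hurwitz's theorem $E_\eps$ has a zero nearby, and~(i) follows because $\eps\gamma=o(\delta)$.

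In the remaining cases, $E_0$ has no zero with $\Re\Lambda>0$. Consider eigenvalues of $\El(u_\eps)$ with $\Re\lambda>0$ and, without loss of generality, $\Im\lambda\geq0$. By Lemma~\ref{lem:apriori} and Proposition~\ref{prop:evans}, $\lambda/\delta$ can accumulate only at the points $\iu\Omega_j$. Lemma~\ref{lem:flux} gives $\Re\lambda\leq\eps(\Gamma_*+o(1))$, which is the spectral bound in~(ii). By Lemma~\ref{lem:ess}, the linearized group then decays exponentially in $H^1(\R)$. The nonlinearity is smooth on $H^1(\R)$, so the principle of linearized stability applies.

In case~(iii), $E_\eps$ has a zero converging to $\iu\Omega_j$. It satisfies $\Re\lambda=\eps(\Gamma_j+o(1))>0$ by Lemma~\ref{lem:flux}, so it is an eigenvalue of $\El(u_\eps)$. \qed

\paragraph*{Proof of Theorem~\ref{thm:const}.} Existence follows from Proposition~\ref{prop:ex}, and $v_\eps$ is constant by uniqueness. Here $E_0=\Lambda^4D_S$ and $S>0$. By Lemma~\ref{lem:apriori} and Proposition~\ref{prop:evans}, all eigenvalues with $\Re\lambda>0$ satisfy $\lambda/\delta\to0$. In a small fixed disc around $0$, the function $E_\eps$ has exactly four zeros, and they are eigenvalues. We locate all four.

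If $\Lambda\to0$, the conditions $\mathcal D_\pm=0$ give $\phi=\sum_ib_iz_iG(\cdot,X_i)+o(|z|)$ near the walls. Write $G_{ij}=G(X_i,X_j)$. The derivative $u_\eps'$ is an eigenfunction with $\lambda=\eps\gamma$, that is, $\Lambda=\delta\gamma$. By~\eqref{eq:ansatz} it has $y_j=1+o(1)$. Inserting it into~\eqref{eq:Ej} shows that
\begin{align*}
m_j^\eps/\delta\to\sum_ib_ib_jG_{ij}.
\end{align*}

Now put $\Lambda=\delta^{1/2}\xi$ with $\xi$ bounded, and use $z$ in place of $y$ as the unknown. Then
$\mathcal E_j=(\xi^2-m_j^\eps/\delta)z_j+b_j\langle\phi\rangle_j+O(\delta^{1/2}\Nn)$.
We eliminate $(\varphi_0,q_0)$ and use $b_1b_2=-4f^2$. Locally uniformly in $\xi$,
\begin{align*}
\delta^{-2}E_\eps(\delta^{1/2}\xi)\to D_S(0)\det\left(\xi^2I+4f^2G_{12}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\right)=D_S(0)\,\xi^2\big(\xi^2+8f^2G_{12}\big).
\end{align*}
Since $G_{12}>0$, two of the four zeros are simple and give eigenvalues $\lambda=\pm\iu\eps^{3/4}(f\sqrt{8G_{12}}+o(1))$. The spectrum is invariant under $\lambda\mapsto-\bar\lambda$, so these two lie exactly on $\iu\R$. The other two zeros must correspond to the eigenvalue $\eps\gamma$ and its mirror image $-\eps\gamma$. Each of them is therefore simple.

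This proves the spectral statement. By Lemma~\ref{lem:ess}, the linearized group decays exponentially on the spectral complement of $u_\eps'$. For a semilinear translation-invariant equation, this implies orbital stability with asymptotic phase~\cite[Section~4.3]{KP}. \qed

\paragraph*{Proofs of Theorem~\ref{thm:ex} and Corollary~\ref{cor:bi}.} Case~(b) of the theorem is part of Proposition~\ref{prop:ex}. In case~(a) we use $\theta_\ell$ with $\ell$ near $\ell_*$. Then $S>0$ and $\Re\M_j=s_j\Re(\eu^{-\iu\tau(\ell)}\M)$.

If $F$ is not real, then at $\ell=\ell_*$ this function is $-s_j\Im\M$. It is nonzero and has mean zero, so it takes both signs, and it still does for nearby $\ell$. If $F$ is real, it equals $s_j\cos\tau(\ell)\,\M$, which takes both signs for $\ell\neq\ell_*$. In either case Proposition~\ref{prop:ex} applies.

For nondegeneracy, Theorem~\ref{thm:stab} requires a simple zero. If $\M$ is real with a simple zero, we have one. Suppose that $\M$ has no multiple zero. Then a multiple zero of $\Re(\eu^{-\iu\tau}\M)$ can occur in two ways. Either $\tau+\pi/2$ is a critical value of $\arg\M$ modulo $\pi$, or $\Re(\eu^{-\iu\tau}\M')$ vanishes at one of the finitely many zeros of $\M$ in a period. By Sard's theorem, both fail for almost every $\tau$. Since $\tau'(\ell_*)\neq0$, a suitable $\ell$ exists.

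For the corollary take $\ell=\ell_*$. Then $\Re\M_j$ is a sinusoid of amplitude $\pi|k_1f_1|/\sinh(\pi|k_1|/2)$. Choose zeros at which it decreases. Then $\Omega_1^2=\Omega_2^2$ equals the left side of the stated inequality. If the inequality holds and $\Omega_1^2/4$ is not one of the finitely many eigenvalues of $S$, then $\Gamma_*=0$ and Theorem~\ref{thm:stab}(ii) applies. \qed

\paragraph*{Proof of Corollary~\ref{cor:comb}.} We use three known results.
\begin{enumerate}
\item In a semilinear $T$-periodic system, a nondegenerate pulse with a $T$-periodic end state is accompanied by stationary $nT$-periodic solutions for all large $n$. They converge uniformly to its periodic extension~\cite[Theorem~4.1]{BdRm}.
\item In a reversible ordinary differential equation, consider a symmetric homoclinic orbit to a hyperbolic equilibrium whose variational equation has only one bounded solution up to scalars. It is approximated by symmetric periodic orbits of every large period~\cite{VF}.
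\item Let $\mathcal K\subset\C$ be compact, and suppose that the spectrum of the pulse in $\mathcal K$ consists of isolated eigenvalues of finite multiplicity in its interior. Then the co-periodic eigenvalues of the periodic solutions in $\mathcal K$ converge to these, with the same total multiplicity~\cite{Gardner}, \cite[Theorem~7.2]{BdRm}.
\end{enumerate}
The first result gives existence in~(i). The second gives existence in~(ii), because the eigenvalue $0$ is simple and lies outside the essential spectrum.

Let $w$ be a Bloch eigenfunction of $\El$ about a comb, with $\Re\lambda\neq0$. As in~\eqref{eq:null}, $\langle Hw,w\rangle=0$ over one period, so $\|w'\|\leq C\|w\|$. Then $|\lambda|\|w\|^2=|\langle Hw,Jw\rangle|\leq C\|w\|^2$, uniformly in the period. It therefore suffices to consider a compact set of $\lambda$.

Part~(ii) now follows from the third result and translation invariance. Suppose that~(i) fails along a sequence $n\to\infty$. Normalize the Bloch eigenfunctions in $L^\infty$, and translate their maxima into $[0,T]$ by multiples of $T$. In the limit we obtain a bounded nonzero solution of the eigenvalue problem for $v_\eps$ or for a translate of $u_\eps$, with $\Re\lambda-\eps\gamma\geq-\frac14\eps(\gamma-\Gamma_*)$. This contradicts Lemma~\ref{lem:ess} or Theorem~\ref{thm:stab}(ii). \qed

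\appendix
\section{Technical computations}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
Up to exponentially small terms, $L_+\Psi_j'=0$ and so $h_j=U_+\Psi_j'$. Since $\Psi_j''=-2s_j\Psi_j\Psi_j'$, we have
\begin{align*}
\eps\tilde h_j=\Cc\Psi_j'=\big(4s_j\kappa\Psi_j-4\chi kr-\kappa'\big)\Psi_j' .
\end{align*}
By~\eqref{eq:kappa}, the bracket is $O(\eps)$ where $\chi=s_j$ near $x_j$. Elsewhere $\Psi_j'$ is exponentially small. This gives the pointwise bounds.

Differentiating $L_+\Psi_j'=0$ gives $L_+\Psi_j''=-12\Psi_j\Psi_j'^2$, again up to exponentially small terms. Put $p_j=p(x_j)$. Using~\eqref{eq:fast} with $\mu=0$, we find up to $O(\delta)$ that
\begin{align*}
\int\Psi_j'h_j&=-\int\Psi_j''L_+a+3p_j^2\int\Psi_j'^2\\
&=-\int\Psi_j''F_1+3p_j^2\int\big(\Psi_j''\Psi_j+\Psi_j'^2\big)=\Re\M_j'(x_j).
\end{align*}
The last term is $m_j+O(\delta)$.

The stationary equation gives $H(u_\eps)(\iu u_\eps)=\eps(\gamma u_\eps+\iu F)$. In the rotated frame, $\iu u_\eps$ is $(\chi k,r)^\top$, and the first component of the right side is $\eps(\gamma r-F_2)$. By the symmetry of $H$,
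\begin{align*}
\int\big(\chi k\,h_j+r\tilde h_j\big)=\int(\gamma r-F_2)\Psi_j'=-\Im\M_j(x_j)+O(\delta).
\end{align*}
This is the second integral formula.

Finally, the last equation of~\eqref{eq:sys} gives
\begin{align*}
U_--4\chi^2p^2=4\Psi a+(1+2\chi^2)p^2+O(\delta)=\Psi(a_1'+F_1)+O(\delta+\rho).
\end{align*}
Since $F_1=f\cos\Theta+\Re(\eu^{-\iu\Theta}\Phi')$, the claim holds with $\Xi=\Psi\big(a_1+\Re(\eu^{-\iu\Theta}\Phi)\big)$.
\end{proof}

\end{document}
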